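\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\DeclareMathOperator{\inte}{int}

\title{Casson's Criterion for minimal laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casson's Criterion asserts that a lamination on the boundary of a handlebody is a Hausdorff limit of meridians exactly when it has a homoclinic leaf. Biringer and Lecuire showed that this is false in general, proved a version that allows finitely many leaves to be added or removed, and left open whether the original statement holds for minimal laminations. We show that it holds in genus two, and that it fails for a minimal filling lamination in every higher genus. For minimal laminations other than closed curves, we also replace `finitely many' by optimal constants: two added leaves always suffice, and one suffices if the lamination has a homoclinic leaf and meets every meridian.
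\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a handlebody of genus $g\geq 2$, and $S=\partial H$ carries a fixed hyperbolic metric. A \emph{meridian} is an essential simple closed curve on $S$ that is nullhomotopic in $H$. This paper is about the minimal geodesic laminations that can be approximated by geodesic meridians in the Hausdorff topology.

\subsection{Homoclinic leaves}
Lift a Riemannian metric on $H$ to the universal cover $\tilde H$. A geodesic on $S$ is \emph{homoclinic} if a unit speed lift $\ell:\BR\to\partial\tilde H$ admits times $s_i,t_i$ with
$$|s_i-t_i|\to\infty \quad\text{and}\quad \sup_i d_{\tilde H}(\ell(s_i),\ell(t_i))<\infty.$$
Every Hausdorff limit of meridians has a homoclinic leaf; see Otal \cite{Otal} or Lecuire \cite[Th\'eor\`eme B.1]{Lecuire}. The assertion that the converse also holds is known as \emph{Casson's Criterion}.

Biringer and Lecuire \cite{BL} gave non-minimal counterexamples to the converse, and proved a substitute. Call two laminations \emph{strongly commensurable} if each is obtained from a common sublamination by adding finitely many isolated, non-closed leaves. Their main theorem \cite[Theorem 1.1]{BL} says that a lamination is strongly commensurable to a Hausdorff limit of meridians if and only if it is strongly commensurable to a lamination with a homoclinic leaf. There is one exceptional family in genus two, which contains no minimal laminations.

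They suggest in \cite[\S 1.1]{BL} that the uncorrected criterion may hold for \emph{minimal} laminations, and they single out the filling case, where one must keep the approximating meridians away from the diagonals of the complementary polygons. A remark of Kim--Lecuire--Ohshika \cite[\S 8]{KLO} points in the same direction. The answer turns out to depend on the genus.

\begin{theorem}[The criterion for minimal laminations, see Theorems \ref{genustwo} and \ref{counter}]\label{main}
\leavevmode
\begin{enumerate}
\item If $g=2$, a minimal lamination on $S$ is a Hausdorff limit of meridians if and only if it has a homoclinic leaf.
\item If $g\geq 3$, there is a minimal filling lamination on $S$, all of whose leaves are homoclinic, that is not a Hausdorff limit of meridians.
\end{enumerate}
\end{theorem}

The lamination in (2) is explicit. It has a neighborhood in which no closed geodesic, simple or not, is nullhomotopic in $H$.

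\subsection{Counting the extra leaves}
In higher genus, then, leaves have to be added even to minimal filling laminations, and one can ask how many. Call a lamination \emph{irrational} if it is minimal and is not a closed geodesic. For irrational $\lambda$, let $e(\lambda)\in\{0,1,\ldots,\infty\}$ be the least number of non-closed leaves that must be added to $\lambda$ to produce a Hausdorff limit of meridians. Under the hypothesis below, the theorem of Biringer--Lecuire says that $e(\lambda)<\infty$.

\begin{theorem}[Optimal bounds, see Theorem \ref{busting} and Proposition \ref{bandsum}]\label{count}
Let $\lambda$ be an irrational lamination that is strongly commensurable to a lamination with a homoclinic leaf. Then $e(\lambda)\leq 2$. If $\lambda$ itself has a homoclinic leaf and meets every meridian, then $e(\lambda)\leq 1$.
\end{theorem}

The proof does not use the results of \cite{BL}. By Theorem \ref{main}(2), the bound $1$ is attained in every genus $g\geq 3$. We show in \S\ref{twosec} that the bound $2$ is attained in every genus, and that for $g\geq 3$ neither hypothesis of the second sentence can be dropped. We do not have an intrinsic description of the laminations with $e(\lambda)=0$ when $g\geq3$.

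\subsection{Methods and earlier work}
The positive results use surgery of meridians along waves. This is a standard tool, see \cite{CL,Otal,KS,KLO,BL}. What we add is control of the shape of the resulting curves: we work with meridians made of \emph{one} leaf segment and \emph{one} transverse arc. Such a curve has a single corner, which accounts for a single extra leaf. In genus two, the hyperelliptic involution supplies a second wave that removes the corner.

The counterexample comes from an interval translation map of infinite type. The first such map was found by Boshernitzan--Kornfeld \cite{BK}, and ours is a self-similar map of the kind studied by Bruin--Troubetzkoy \cite{BT} and Bruin \cite{Bruin}. We thicken it to a handlebody using a version of the double suspension surface of Dynnikov--Skripchenko \cite{DS}, who also sketch why systems of thin type give minimal, filling foliations. We prove the properties we need directly. The new point is that these foliations have homoclinic leaves but cannot be approximated by meridians. The obstruction is an elementary condition on words, reminiscent of \v Suni\'c's orders on free groups \cite{Sunic}.

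\subsection{Outline of the paper}
Background is collected in \S\ref{prelims}. Theorem \ref{count} is proved in \S\ref{hooksec} for laminations that meet every meridian, and in \S\ref{bandsec} for the others. The two halves of Theorem \ref{main} occupy \S\ref{genustwosec} and \S\ref{countersec}, and the latter section can be read independently. The examples with $e(\lambda)=2$ are in \S\ref{twosec}.

\section{Preliminaries}\label{prelims}

\subsection{Irrational laminations}
We use the basic theory of geodesic laminations as in \cite{CB,CEG}. An irrational lamination $\lambda$ has uncountably many leaves, every half-leaf is dense, and $\lambda$ is a Hausdorff limit of simple closed geodesics. It carries a transverse measure of full support, and this measure has no atoms. A \emph{crown} is a hyperbolic annulus bounded on one side by a closed geodesic, and on the other by a cycle of $k\geq1$ biinfinite geodesics, with consecutive ones forming spikes. Its area is $k\pi$.

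An \emph{extension} of $\lambda$ is a lamination $\lambda'$ obtained by adding finitely many non-closed leaves, possibly none. These are exactly the laminations strongly commensurable to $\lambda$. Every half-leaf of $\lambda'$ accumulates onto $\lambda$, so every nonempty sublamination of $\lambda'$ contains $\lambda$. A compactness argument then gives the following.

\begin{fact}[Bounded return times]\label{returns}
If $U$ is an open geodesic arc that is transverse to $\lambda'$ and meets $\lambda$, then there is some $L$ such that every leaf segment of $\lambda'$ of length $L$ meets $U$.
\end{fact}

Any leaf of $\lambda$ passes arbitrarily close to any given leaf segment of $\lambda$. So we also have:

\begin{fact}\label{allleaves}
If $\lambda$ has arbitrarily long leaf segments whose lifts to $\tilde H$ have endpoints a uniformly bounded distance apart, then every leaf of $\lambda$ is homoclinic. In particular, if one leaf is homoclinic then all are.
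\end{fact}

\subsection{Closing up leaf segments}
An \emph{$\epsilon$-chain} is a finite cyclic sequence of oriented geodesic segments on $S$, in which the final unit tangent vector of each segment is within $\epsilon$ of the initial vector of the next. Joining the segments by shortest paths gives a closed curve. The following is the Anosov closing lemma for the geodesic flow, see \cite{KH}.

\begin{fact}[Closing lemma]\label{closing}
Given $\delta,\eta>0$, there is some $\epsilon>0$ such that every $\epsilon$-chain whose segments have length at least $\delta$ is homotopic to a closed geodesic in its $\eta$-neighborhood.
\end{fact}

If we close up with a bounded arc instead of a short one, the cost is at most one leaf.

\begin{lemma}[One corner, one leaf]\label{corner}
Let $\lambda'$ be an extension of $\lambda$. Suppose that $\gamma_n$ are pairwise distinct simple closed geodesics, each homotopic to the concatenation of a leaf segment of $\lambda'$ and an arc of length at most $R$. Then a subsequence converges to an extension of $\lambda$ that has at most one leaf outside $\lambda'$.
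\end{lemma}

\begin{proof}
The lengths $L_n$ of the $\gamma_n$ tend to infinity. Lift the leaf segment to $[x,y]\subset\BH^2$, and let $a$ be the deck transformation representing $\gamma_n$ with $d(y,ax)\leq R$. Let $p,q$ be the nearest point projections of $x,y$ to the axis of $a$. Then $d(q,ap)\leq R$, so $[p,q]$ covers all of $\gamma_n$ except for an arc of length at most $R$. Since $d(p,q)\geq L_n-R$ is large, $[x,y]$ passes within a universal distance of both $p$ and $q$.

Let $v_n$ be a unit tangent vector to $\gamma_n$ at the image of $p$. It follows that a point at distance $t$ along $\gamma_n$ from $v_n$ is within $Ce^{-t}$ of $\lambda'$, where $C$ depends only on $R$. Pass to a subsequence so that $\gamma_n$ converges and $v_n\to v$, and let $d$ be the geodesic tangent to $v$. Every point of the limit lies on $d$ or in $\lambda'$. Both ends of $d$ approach $\lambda'$, so $d$ is not closed, and the limit contains $\lambda$.
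\end{proof}

\section{Hooks}\label{hooksec}

\subsection{Waves}
We start with a version of the familiar fact that a leaf in tight position is not homoclinic, see \cite[\S5]{BL}. We need it for meridians that may not be geodesic.

\begin{lemma}[Homoclinic leaves have waves]\label{waves}
Let $h$ be a homoclinic leaf of an extension $\lambda'$ of $\lambda$, and let $c$ be a meridian. Let $U\subset c$ be an open geodesic arc, or all of $c$ if $c$ is geodesic. Suppose that $U$ is transverse to $\lambda'$ and meets $\lambda$, and that $h$ passes from one side of $c$ to the other exactly at the points of $h\cap U$. Then there is a segment $\sigma\subset h$ with $\sigma\cap U=\partial\sigma$ whose lifts to $\tilde H$ begin and end on the same lift of $U$. Both ends of $\sigma$ leave $U$ on the same side.
\end{lemma}

\begin{proof}
Let $D$ be a disk bounded by $c$. The lifts of $D$ separate $\tilde H$, their dual graph is a tree, and any two are a definite distance apart. By Fact \ref{returns}, a lift of $h$ crosses them at bounded intervals. If no two consecutive crossings were with the same lift, then $h$ would trace out a geodesic in the tree. The distance in $\tilde H$ between two of its points would then grow linearly with their distance along $h$, so $h$ would not be homoclinic. Hence two consecutive crossings are with the same lift of $c$, which contains only one lift of $U$. The segment between them stays on one side of this lift.
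\end{proof}

\subsection{Nested hooks}\label{nestedsec}
For the rest of the section, assume that $\lambda$ is irrational and meets every meridian, and that $\lambda'=\lambda\cup h$ is an extension with a homoclinic leaf $h$. We allow $h\subset\lambda$. Fix a transverse measure $\mu$ on $\lambda$ and a geodesic meridian $m$.

\begin{definition}[Hooks]
A \emph{hook} is a pair $(J,\omega)$, where $J$ is a closed subarc of $m$ and $\omega$ is a leaf segment of $\lambda'$, such that
\begin{enumerate}
\item $\omega\cap J=\partial\omega=\partial J$,
\item both ends of $\omega$ leave $m$ on the same side, called the \emph{top} of $J$,
\item the simple closed curve $c=J\cup\omega$ is nullhomotopic in $H$.
\end{enumerate}
The other side of $J$ is its \emph{bottom}. A hook $(J',\omega')$ is \emph{inside} $(J,\omega)$ if $J'\subset J$. It is a \emph{wave} of $(J,\omega)$ if moreover $J'\subset\inte J$ and the interior of $\omega'$ misses $\inte J$.
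\end{definition}

Two distinct geodesics in $\BH^2$ meet at most once, so $c$ is essential on $S$, and is a meridian. As it crosses $\lambda$, we have
\begin{equation}\label{positive}
0<i(c,\mu)\leq\mu(J).
\end{equation}
In particular $\inte J$ meets $\lambda$. The leaf that contains $\omega$ arrives at $\omega$ from the bottom side of $c$ and leaves to the bottom side, so it does not cross $c$ there. Hence leaves of $\lambda'$ cross $c$ exactly along $\inte J$. Applying Lemma \ref{waves} first to $m$ and then to $c$, we see that \emph{hooks exist, and every hook has a wave}.

\begin{lemma}[Small hooks]\label{small}
Let $(J,\omega)$ be a hook.
\begin{enumerate}
\item For $\delta>0$, the hooks $(J',\omega')$ inside $(J,\omega)$ with $\mu(J')\geq\delta$ form a compact set, on which the isotopy class of $J'\cup\omega'$ is locally constant.
\item There are hooks $(J',\omega')$ inside $(J,\omega)$ with $\mu(J')$ arbitrarily small.
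\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many open arcs of $m$, each meeting $\lambda$, such that every arc of measure at least $\delta$ contains one of them. By Fact \ref{returns}, the segments $\omega'$ in (1) therefore have bounded length. So any sequence of these hooks subconverges to a pair $(J'',\omega'')$, and the curves involved are eventually homotopic to $J''\cup\omega''$. The interior of $\omega''$ misses $\inte J''$ by transversality. It misses $\partial J''=\partial\omega''$ since leaves are simple and not closed. So the limit is a hook, which proves (1).

If (2) failed, then by (1) some hook inside $(J,\omega)$ would have an arc $J'$ of least length. A wave of this hook has a shorter arc, which is a contradiction.
\end{proof}

\begin{theorem}[Laminations that meet every meridian]\label{busting}
With $\lambda$ and $h$ as above, some Hausdorff limit of meridians is an extension of $\lambda$ with at most one leaf outside $\lambda\cup h$. So $e(\lambda)\leq2$, and $e(\lambda)\leq 1$ if $h$ is a leaf of $\lambda$.
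\end{theorem}

\begin{proof}
By Lemma \ref{small}(2) and \eqref{positive}, the curves $J\cup\omega$ represent infinitely many isotopy classes of meridians. The arcs $J$ lie in $m$, so they have bounded length, and Lemma \ref{corner} applies.
\end{proof}

\section{Laminations disjoint from a meridian}\label{bandsec}

Here we take band sums, as in \cite[\S7]{BL}, but we route the band so that it creates no leaves except at its two ends. If $\lambda$ is irrational and misses a separating meridian, then it misses a nonseparating one on the other side. So the following proposition and Theorem \ref{busting} together prove Theorem \ref{count}.

\begin{prop}[Band sums]\label{bandsum}
Suppose that $\lambda$ is irrational and is disjoint from a nonseparating geodesic meridian $z$. Then $e(\lambda)\leq2$. If the component of $S\setminus(\lambda\cup z)$ on each side of $z$ is a crown with one spike, then $e(\lambda)=0$.
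\end{prop}

\begin{proof}
Cut $S$ along $z$, creating boundary curves $z_\pm$. Choose disjoint simple rays $r_\pm$ in the complement of $\lambda$ that start on $z_\pm$ and run out spikes of complementary regions. If $\lambda$ is orientable, orient it, and choose $r_+$ to run with the orientation and $r_-$ against it. This is possible since each boundary leaf has one end of each kind.

Straighten the frontier of a regular neighborhood of $z_\pm\cup r_\pm$ to a geodesic $d_\pm$. Then $d_\pm$ and $z_\pm$ bound a crown $C_\pm$ with one spike. The interiors of $C_\pm$ miss $\lambda$ and each other, and $\lambda'=\lambda\cup d_+\cup d_-$ is an extension of $\lambda$. In the situation of the second sentence of the proposition, $d_\pm$ are boundary leaves of $\lambda$, so $\lambda'=\lambda$. It therefore suffices to find geodesic meridians in every neighborhood of $\lambda'$.

Fix a geodesic transversal to $\lambda'$, and let $J$ be a very short subarc with endpoints on non-boundary leaves of $\lambda$. Then $J$ meets $C_\pm$ in arcs that cut across the spike. Let $G_\pm$ be the one nearest to $z_\pm$, and let $\omega_\pm\subset d_\pm$ be the segment with the same endpoints. So $\omega_\pm\cap J=\partial\omega_\pm$, and $\omega_\pm\cup G_\pm$ is parallel to $z_\pm$. Let $\beta_\pm$ be an arc in $C_\pm$ from $z_\pm$ to $G_\pm$ that meets $J$ only at its end.

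If $\beta_\pm$ arrive at opposite sides of $J$, join them along $J$ to form an embedded arc $\beta$. By our choice of $r_\pm$, this is what happens when $\lambda$ is orientable.

Otherwise both arrive at the bottom of $J$, say, and $\lambda$ is not orientable. Then some component $\sigma$ of $\lambda\setminus J$ has both ends on the top. For if not, since the two sides of $J$ carry the same transverse measure, no component would have both ends on the bottom either, and we could orient $\lambda$ to cross $J$ upwards. Join the ends of $\beta_\pm$ to the ends of $\sigma$ by two disjoint arcs in a thin neighborhood of $J$. Again we get an embedded arc $\beta$.

In either case $\beta$ joins the two sides of $z$, so the boundary of a regular neighborhood of $z\cup\beta$ is a meridian. It is homotopic to the chain $(\omega_+,\omega_-)$ or to the chain $(\omega_+,\sigma,\omega_-,\sigma^{-1})$. At each junction, the two segments cross $J$ in the same direction. So this is an $\epsilon$-chain, where $\epsilon\to0$ as $J$ shrinks, and its segments have length bounded below. Now apply Fact \ref{closing}.
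\end{proof}

\section{Genus two}\label{genustwosec}

In this section $g=2$, and we prove the following.

\begin{theorem}[Casson's Criterion in genus two]\label{genustwo}
A minimal lamination $\lambda\subset S$ is a Hausdorff limit of meridians if and only if it has a homoclinic leaf.
\end{theorem}

The `only if' direction is the result of \cite{Otal,Lecuire} quoted in the introduction. A closed geodesic is homoclinic only if it is a meridian. So we may assume that $\lambda$ is irrational and, by Fact \ref{allleaves}, that all its leaves are homoclinic.

Let $\iota$ be the hyperelliptic involution. It is an orientation preserving isometry that preserves every simple closed geodesic, and it reverses the direction of the nonseparating ones \cite{HS}. So it exchanges the two sides of each nonseparating geodesic. It preserves $\lambda$, which is a limit of simple closed geodesics. It also preserves the kernel of $\pi_1S\to\pi_1H$, which is normally generated by meridians.

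\subsection{Waves on both sides}
Assume first that $\lambda$ meets every meridian, and consider hooks as in \S\ref{nestedsec}, with $\lambda'=\lambda$. Call a hook $(J,\omega)$ \emph{reduced} if no hook $(J',\omega')$ with $J'\subsetneq J$ gives an isotopic curve. By \eqref{positive} and Lemma \ref{small}(1), inside any hook there is a reduced one whose curve is in the same isotopy class.

\begin{claim}\label{nobigons}
Let $c=J\cup\omega$ come from a reduced hook, and let $\ell$ be a leaf that does not contain $\omega$. Then in $\BH^2$, a lift of $\ell$ meets each lift of $c$ at most once.
\end{claim}

\begin{proof}
If not, take a shortest segment of a lift of $\ell$ with both endpoints on one lift of $c$. The lifts of $c$ are disjoint and separate $\BH^2$, so the interior of this segment misses all of them. It projects to a segment $\omega'$ whose ends leave $\inte J$ on the same side. If $J'\subset\inte J$ is the arc between its endpoints, then $J'\cup\omega'$ is homotopic on $S$ to a power of $c$. Being simple and essential, it is isotopic to $c$. So $(J',\omega')$ is a hook, and $(J,\omega)$ is not reduced.
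\end{proof}

\begin{lemma}[Bottom waves]\label{bottom}
Inside any hook there is a hook $(J,\omega)$ with a wave $(J',\omega')$ such that $\omega'$ leaves $J$ on the bottom.
\end{lemma}

\begin{proof}
Pass to a reduced hook, and suppose first that its curve $c$ is separating. Lemma \ref{waves} gives a wave, which we can take on a leaf that crosses $c$ transversely. The curve of this wave can be pushed off $c$, and it is not isotopic to $c$. Since $g=2$, it is nonseparating. So after reducing once more, we have in any case a reduced hook $(J,\omega)$ such that $c=J\cup\omega$ is nonseparating.

Let $c^*$ be the geodesic isotopic to $c$. By Lemma \ref{waves}, some leaf segment leaves $c^*$, returns to it on the same side without crossing it, and closes up to a loop that is trivial in $H$. Applying $\iota$ gives such a segment on the other side of $c^*$. Nearby leaf segments have the same properties, so we can choose both segments on leaves that do not contain $\omega$.

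In $\BH^2$, such a segment joins two lifts of $c^*$ that are crossed consecutively by a leaf, and that cover the same curve in $\partial\tilde H$. By Claim \ref{nobigons}, this leaf crosses exactly those lifts of $c$ that separate its endpoints at infinity, once each. So it crosses the lifts of $c$ in the same order, and in the same directions, as the corresponding lifts of $c^*$. Hence $(J,\omega)$ has waves on both sides.
\end{proof}

\subsection{The proof of Theorem \ref{genustwo}}
There are two cases.

\medskip
\noindent\emph{Case 1: $\lambda$ meets every meridian.}
Fix $\epsilon>0$. We claim that in Lemma \ref{bottom} we can arrange that both components of $J\setminus J'$ have length less than $\epsilon$.

By Lemma \ref{small}(2), there are hooks with arcs $J_1\supset J_2\supset\cdots$ such that $\mu(J_k)\to0$. Then $J_\infty=\bigcap J_k$ is either a point or an arc whose interior misses $\lambda$. Choose $k$ so that $J_k\setminus\inte J_\infty$ is covered by two arcs of length less than $\epsilon$, one at each end of $J_k$. Apply Lemma \ref{bottom} inside the $k$th hook, obtaining $J'\subset J\subset J_k$. The endpoints of $J'$ lie in $\lambda$, and hence in the two short arcs. If there is one in each, the claim holds. Otherwise $J'$ has length less than $\epsilon$, and we apply Lemma \ref{bottom} again inside $(J',\omega')$. This proves the claim.

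Now consider
$$\gamma=\omega\cup\omega'\cup(J\setminus J').$$
This is a simple closed curve, and it is nullhomotopic in $H$ because $J\cup\omega$ and $J'\cup\omega'$ are. It comes down to $J$ along $\omega$, moves less than $\epsilon$ along $J$, and continues downwards along $\omega'$. It then returns in the same way, travelling upwards. The upward unit tangent vector to $\lambda$ is continuous on the compact set $\lambda\cap m$. So $\gamma$ is an $\epsilon'$-chain, where $\epsilon'\to0$ as $\epsilon\to0$. Its two segments have endpoints on $m$, so their lengths are bounded below.

By Fact \ref{closing}, for small $\epsilon$ the curve $\gamma$ is essential, and its geodesic representative is as close to $\lambda$ as we like. Since $\lambda$ is minimal, these meridians converge to $\lambda$.

\medskip
\noindent\emph{Case 2: $\lambda$ misses a meridian.}
Then it misses a nonseparating meridian $z$. Cutting along $z$ gives a torus $\Sigma$ with two holes $z_\pm$, of area $4\pi$. The subsurface filled by $\lambda$ is a one-holed torus, a four-holed sphere, or $\Sigma$.

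Suppose it is a one-holed torus. Its boundary bounds a pair of pants with $z_\pm$, so is a meridian, and hence the torus contains a nonseparating meridian. An irrational lamination on a one-holed torus can be oriented to cross this curve always in the same direction. This contradicts Lemma \ref{waves}.

Suppose it is a four-holed sphere, necessarily obtained by cutting $\Sigma$ along a nonseparating curve. Its four crowns have total area at most $4\pi$, so each has one spike. Two of them are adjacent to $z_\pm$, and Proposition \ref{bandsum} gives $e(\lambda)=0$.

Finally, suppose that $\lambda$ fills $\Sigma$. The crowns at $z_\pm$ are exchanged by $\iota$, so they have the same number $k$ of spikes, and $k\leq2$ by area. If $k=1$, Proposition \ref{bandsum} applies again. If $k=2$, there are no other complementary regions. Cut $H$ along a disk bounded by $z$ to get a solid torus $V$. Then $\lambda\subset\partial V$ has two complementary regions, both bigons. Collapsing them gives a measured foliation of $\partial V$ with no singularities and no closed leaves, which is isotopic to a linear foliation of irrational slope. Its leaves travel along the universal cover of $V$ at linear speed. As $\pi_1V$ is a free factor of $\pi_1H$, no leaf of $\lambda$ is homoclinic, contrary to assumption. \qed

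\section{Counterexamples in higher genus}\label{countersec}

In this section $g\geq3$, and we prove the following.

\begin{theorem}[Failure of the criterion]\label{counter}
There is a minimal filling lamination $\lambda\subset S$, all of whose leaves are homoclinic, and a neighborhood of $\lambda$ that contains no closed geodesic that is nullhomotopic in $H$.
\end{theorem}

The leaves of $\lambda$ will run around the orbit graphs of a non-injective map $T$ of the interval. Almost every such graph is a one-ended tree, which makes the leaves homoclinic. On the other hand, every vertex has an outgoing edge, which is impossible in a finite tree. This is what will keep meridians away.

\subsection{An interval translation map}
Let $p(x)=x^g-x^{g-1}-4x+1$. As $p(0)>0>p(1/4)$, there is a root $\alpha\in(0,1/4)$. By Rouch\'e's theorem, $\alpha$ is the only root in the closed unit disk. A monic integer factor of $p$ has constant term $\pm1$, so it cannot have all its roots outside that disk. Hence $p$ is irreducible. Set
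\begin{align*}
I_j&=[\alpha^j,\alpha^{j-1}), & t_j&=-\alpha^j \qquad (1\leq j\leq g-1),\\
I_g&=[0,\alpha^{g-1}), & t_g&=1-\alpha^{g-1}.
\end{align*}
The numbers $t_j$ are a basis of $\BZ[\alpha]$, and are linearly independent over $\BQ$. Define
$$T:[0,1)\to[0,1),\qquad T(y)=y+t_j \ \text{ for } y\in I_j.$$
So $T(I_j)=[0,\alpha^{j-1}-\alpha^j)$ for $j<g$, and $T(I_g)=[1-\alpha^{g-1},1)$. The points with no preimage form the interval $[1-\alpha,1-\alpha^{g-1})$.

\begin{lemma}[Self-similarity]\label{selfsim}
Let $K_n=[0,\alpha^n)$.
\begin{enumerate}
\item Every orbit enters $K_n$ within a number of steps that depends only on $n$. The first return map to $K_n$ is $y\mapsto\alpha^nT(\alpha^{-n}y)$.
\item The set $\Omega=\bigcap_kT^k([0,1))$ has Lebesgue measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it suffices by induction to treat $n=1$. Outside $K_1$ the map subtracts $\alpha$, so orbits enter $K_1$ in bounded time. For $j\leq g-2$ we have $\alpha I_j=I_{j+1}$, and these points return at once, translated by $\alpha t_j$. For $y\in I_g$, the equation $p(\alpha)=0$ gives $T(y)=4\alpha+y-\alpha^g$. If $y\in\alpha I_{g-1}=[\alpha^g,\alpha^{g-1})$, the orbit returns after four more steps, at $y-\alpha^g=y+\alpha t_{g-1}$. If $y\in\alpha I_g=[0,\alpha^g)$, it returns after three more steps, at $y+\alpha-\alpha^g=y+\alpha t_g$.

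This calculation shows that until it returns to $K_n$, the interval $\alpha^nI_j$ has itinerary $s^n(j)$, where $s$ is the substitution
$$j\mapsto j+1\ \ (j\leq g-2),\qquad g-1\mapsto g\,1\,1\,1\,1,\qquad g\mapsto g\,1\,1\,1.$$
Give the letter $1$ weight $1$ and all other letters weight $2$. Since $g\geq3$, applying $s$ multiplies weights by at most $3$. So $s^n(j)$ has length at most $2\cdot3^n$, and $\bigcup_kT^k(K_n)$ has measure at most $2(3\alpha)^n$. By (1) this union contains $\Omega$, and $3\alpha<1$, so (2) follows.
\end{proof}

Call $y\in[0,1)$ \emph{regular} if $y\notin\BZ[\alpha]$, and \emph{typical} if in addition its forward orbit misses $\Omega$. Almost every point is typical. A point outside $\Omega$ is not periodic, and has only finitely many iterated preimages. The \emph{class} of $y$ is the set of all iterated preimages of the points $T^ny$, $n\geq0$.

\subsection{The lamination}
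Cap off the cylinder $[-1,2]\times\BR/\BZ$ with two disks, and regard the result as the boundary of a ball. We call the first coordinate \emph{height}, and we picture the second as increasing to the right. Choose disjoint closed arcs
$$\Theta_1,\ldots,\Theta_g,\Theta_1',\ldots,\Theta_g'\subset\BR/\BZ$$
of equal length, in this cyclic order, and consider the disjoint rectangles
$$P_j=\overline{I_j}\times\Theta_j,\qquad Q_j=\overline{T(I_j)}\times\Theta_j'.$$
Glue $P_j$ to $Q_j$ by the isometry that adds $t_j$ to the height and exchanges left with right. These gluings reverse orientation, so the ball becomes a handlebody of genus $g$, which we identify with $H$. The curves $m_j=\partial P_j=\partial Q_j$ are meridians, and we choose the identification so that they are geodesic. Set $m=\bigcup m_j$. Then $\pi_1H$ is free on generators $x_1,\ldots,x_g$, where a path on $S$ reads $x_j$ when it enters $\partial P_j$ and comes out of $\partial Q_j$.

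Flow to the right along the horizontal circles at regular heights, passing through the gluings. We call the resulting disjoint curves on $S$ \emph{trajectories}. For regular $y\in I_j$, let $y^+$ and $y^-$ be the points at height $y$ on the left and right sides of $P_j$, respectively. A trajectory reads $x_j$ at $y^+$ and $x_j^{-1}$ at $y^-$. Let $X$ be the set of all these points, and let $E:X\to X$ be the first return map. It is the restriction of an interval exchange whose endpoints and translations lie in $\BZ[\alpha]$.

The circle at height $y$ meets exactly one $P_j$, and it meets one $Q_j$ for each preimage of $y$. List these preimages as $z_1,\ldots,z_k$, where $z_i\in I_{j_i}$ and $j_1<\cdots<j_k$. Going once around the circle, we find that
\begin{equation}\label{rule}
E(y^-)=z_1^-,\qquad E(z_i^+)=z_{i+1}^-\ \ (i<k),\qquad E(z_k^+)=y^+,
\end{equation}
except that $E(y^-)=y^+$ when $k=0$.

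\begin{claim}\label{contour}
If $y$ is typical, the trajectory through $y^+$ passes through $z^+$ and $z^-$ for every $z$ in the class of $y$. It contains strictly nested segments from $(T^ny)^-$ to $(T^ny)^+$, each of which lifts to a path in $\tilde H$ that begins and ends on the same lift of a component of $m$.
\end{claim}

\begin{proof}
Suppose a regular point $u$ lies outside $\Omega$. We show that the trajectory from $u^-$ reaches $u^+$, that on the way it visits $z^\pm$ for exactly the iterated preimages $z$ of $u$, and that the word it reads strictly between $u^-$ and $u^+$ is trivial in $\pi_1H$. Induct on the number of iterated preimages. By \eqref{rule}, the trajectory runs through
$$u^-,\ z_1^-,\ldots,z_1^+,\ z_2^-,\ldots,z_2^+,\ \ldots,\ z_k^-,\ldots,z_k^+,\ u^+,$$
where the $z_i$ are the preimages of $u$. By induction the block from $z_i^-$ to $z_i^+$ reads $x_{j_i}^{-1}\cdot1\cdot x_{j_i}=1$. Now take $u=T^ny$.
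\end{proof}

\begin{claim}\label{recurrent}
Let $U$ be an open interval in the left or right side of some $P_j$. Then there is some $N$ such that every $N$ consecutive points of any $E$-orbit include a point of $U$.
\end{claim}

\begin{proof}
Shrink $U$ so that its endpoints have heights in $\BZ[\alpha]$. The first return map of an interval exchange to a subinterval is an exchange of finitely many intervals, on each of which the return time is constant \cite[\S14.5]{KH}. So return times to $U$ are bounded, and the union $W\subset X$ of the orbits that meet $U$ is the set of regular points in finitely many intervals with endpoints in $\BZ[\alpha]$. It suffices to show that $W$ has full measure, since then $W=X$.

Let $A=\{y : y^+\in W\}$. By Claim \ref{contour}, if $y$ is typical and one of $y^\pm$ lies in $W$, then $z^\pm\in W$ for all $z$ in the class of $y$. So $A$ has positive measure. Since every orbit enters $K_n$, so does $A\cap K_n$, for each $n$. But $A$ is a finite union of intervals, so it contains all regular points of some $K_n$. Every typical class meets $K_n$, so $W$ has full measure.
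\end{proof}

Each arc of a trajectory in $S\setminus m$ is essential in this $2g$-holed sphere. Indeed, the only arcs that join a hole to itself are those with $k=0$ in \eqref{rule}, and these separate $Q_1$ from $Q_g$. So in $\BH^2$, a lifted trajectory crosses a biinfinite sequence of distinct lifts of $m$, each of which separates its predecessor from its successor. It therefore has two endpoints at infinity, and the geodesic joining them crosses the same lifts in the same order. These geodesics do not cross each other. \emph{Let $\lambda\subset S$ be the closure of the union of their projections}; compare \cite{Levitt}.

Call two points of $X$ \emph{$N$-parallel} if the trajectory segments that extend $N$ crossings forwards and backwards from them bound a strip foliated by horizontal arcs. For each $N$ this divides $X$ into finitely many intervals. We note two consequences.
\begin{enumerate}
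\item[(a)] Up to deck transformations, only finitely many configurations of $N$ consecutive lifts of $m$ occur. So the leaves of $\lambda$ cross $m$ transversely and at bounded intervals. Every finite word read along a leaf is read along a trajectory, in one direction or the other.
\item[(b)] If two points are $N$-parallel and $N$ is large, the corresponding geodesics cross $m$ at nearby points and in nearby directions. This is because distinct lifts of $m$ are a definite distance apart.
\end{enumerate}
By (b) and Claim \ref{recurrent}, given $\eta>0$, every sufficiently long segment of a straightened trajectory is $\eta$-dense in $\lambda$. The same then holds for every leaf, so \emph{$\lambda$ is minimal}. By Claim \ref{contour}, the leaf given by a typical point is homoclinic. Hence \emph{all leaves of $\lambda$ are homoclinic}, as in Fact \ref{allleaves}.

\begin{remark}
The two ends of a typical leaf both pass through the sequence of disks in Claim \ref{contour}, and these disks converge to an end of $\tilde H$. So typical leaves are also homoclinic in Casson's original, stronger sense, which is discussed in \cite[\S5.1]{BL}.
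\end{remark}

\subsection{There are no meridians nearby}
A \emph{peak} in a word is a subword of the form $x_jx_k^{-1}$. It is \emph{ascending} if $j<k$ and \emph{descending} if $j>k$. Inverting a word exchanges the two kinds.

\begin{lemma}[Ascending peaks]\label{peaks}
A nonempty cyclic word in the letters $x_j^{\pm1}$, all of whose peaks are ascending, is nontrivial in the free group.
\end{lemma}

\begin{proof}
Otherwise it labels a closed path in the Cayley tree. Choose a vertex $v$ of this path at which the total exponent sum is largest. Each visit to $v$ is a peak, so the path arrives by some $x_j$ and leaves by some $x_k^{-1}$ with $k>j$. As we are in a tree, the next visit to $v$ arrives along the edge just used, that is, by $x_k$. So the index of the arriving letter strictly increases from each visit to the next, all the way around a closed path. This is absurd.
\end{proof}

By \eqref{rule}, every peak read along a trajectory is ascending. Peaks do occur, since $T(I_1)$ and $T(I_2)$ overlap. So by Claim \ref{recurrent}, there is some $N$ such that every word of length $N$ read along a trajectory contains a peak.

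Suppose that $\gamma_n$ is a closed geodesic in the $1/n$-neighborhood of $\lambda$. Any limit of tangent vectors to the $\gamma_n$ generates a geodesic contained in $\lambda$, which must be a leaf. So by (a), for large $n$ the curve $\gamma_n$ crosses $m$, and every subword of length $3N$ of its periodic word is read along a trajectory, in one direction or the other. In particular peaks occur, and any two successive peaks are both ascending or both descending. After possibly reversing $\gamma_n$, all its peaks are ascending. By Lemma \ref{peaks}, \emph{$\gamma_n$ is not nullhomotopic in $H$}.

It follows that $\lambda$ is not a closed geodesic, since a homoclinic closed geodesic is a meridian. So $\lambda$ is irrational.

\subsection{The lamination fills}
Define $\phi:H_1(H;\BZ)\to\BR$ by $\phi(x_j)=t_j$. This map is injective.

\begin{claim}\label{nullhom}
A closed geodesic $\gamma$ that is disjoint from $\lambda$ is nullhomologous in $H$.
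\end{claim}

\begin{proof}
Let $f$ be the height function on $S\setminus m$, truncated to take values in $[0,1]$ and extended by constants over the two caps. Label each component of the preimage of $S\setminus m$ in $\BH^2$ by the element $w\in\pi_1H$ read along a path from a base component, and set $F=f-\phi(w)$ on that component. Reading $x_j$ increases both terms by $t_j$, so $F$ extends continuously to $\BH^2$. For $r\notin\BZ[\alpha]$, the level set $F^{-1}(r)$ is a locally finite union of lifted trajectories.

If $\phi(\gamma)\neq0$, then $F$ tends to $+\infty$ along one end of a lift $\hat\gamma$ and to $-\infty$ along the other. So after a small perturbation, $\hat\gamma$ crosses $F^{-1}(r)$ an odd number of times, and some lifted trajectory separates the two ends of $\hat\gamma$. The corresponding leaf of $\lambda$ then crosses $\hat\gamma$ or is asymptotic to it. Either way $\gamma$ meets $\lambda$, a contradiction. So $\phi(\gamma)=0$.
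\end{proof}

Suppose now that a simple closed geodesic $\gamma$ is disjoint from $\lambda$. The kernel of $H_1(S)\to H_1(H)$ is spanned by the disjoint curves $m_j$, so any two of its elements have algebraic intersection number zero. If $\gamma$ is separating, the side that misses $\lambda$ contains two closed geodesics that intersect once. This contradicts Claim \ref{nullhom}.

So $\gamma$ is nonseparating, and by the claim it is homologous to a nontrivial combination of the $m_j$. Algebraic intersection with $\gamma$ then factors through a nonzero homomorphism $\psi:H_1(H)\to\BZ$.

Given $N$, for large $n$ all the points $y^+$ with $y\in K_n$ regular are $N$-parallel. So by (b), for large $n$ the corresponding geodesics cross $m_g$ within a short arc that misses $\gamma$. For each $j$, choose a typical point $y\in\alpha^nI_j$. By Lemma \ref{selfsim}, $y'=y+\alpha^nt_j$ lies in $K_n$ and in the class of $y$. By Claim \ref{contour} there is a trajectory segment from $y^+$ to $(y')^+$. Straighten it, and close it up along the short arc. This gives a loop disjoint from $\gamma$, on which $\phi$ takes the value $y'-y=\alpha^nt_j$. These $g$ values are linearly independent over $\BQ$, so the $g$ loops span $H_1(H;\BQ)$. But $\psi$ vanishes on all of them, a contradiction.

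Hence $\lambda$ fills $S$, which completes the proof of Theorem \ref{counter}. Note that $e(\lambda)=1$, by Theorem \ref{busting}.

\section{When two leaves are needed}\label{twosec}

We finish with the examples promised after Theorem \ref{count}. Both are disjoint from a meridian, so they have $e(\lambda)\leq2$ by Proposition \ref{bandsum}.

\begin{prop}\label{torusex}
For any $g\geq2$, an irrational lamination $\lambda$ in a one-holed torus bounded by a meridian has $e(\lambda)=2$.
\end{prop}

\begin{proof}
The torus contains a nonseparating meridian $m$, and we can orient $\lambda$ to cross $m$ positively everywhere. Suppose that meridians $\gamma_n$ converge to $\lambda$ or to an extension $\lambda\cup d$. Then $\gamma_n$ consists of passages along a fixed compact segment of $d$, separated by stretches that run along $\lambda$ either forwards or backwards. The lengths of these stretches tend to infinity with $n$.

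If $d$ is absent, or if the orientation of $\lambda$ extends over $d$, then all the stretches run the same way. For large $n$, the algebraic intersection number of $\gamma_n$ and $m$ is then nonzero, which is impossible for two meridians.

Otherwise, the orientation points outwards at both ends of $d$, say. Then every passage along $d$, in either direction, leads from a backwards stretch to a forwards one. This cannot happen on a closed curve.
\end{proof}

The laminations above have no homoclinic leaves, by Lemma \ref{waves}. The next example shows that a homoclinic leaf alone does not improve the bound.

\begin{prop}\label{sphereex}
For $g\geq3$, there is an irrational lamination $\lambda$ with homoclinic leaves such that $e(\lambda)=2$.
\end{prop}

\begin{proof}
Write $H$ as the union of a handlebody $H'$ of genus $g-1$ and a solid torus $V$, glued along a disk $\Delta$. Choose an essential pair of pants $Y\subset\partial H'$ with $\Delta\subset\inte Y$, such that some component of $\partial Y$ is at distance at least $3$ from every meridian of $H'$ in the curve graph. Such curves exist by \cite{Hempel}. In particular $\pi_1Y$ injects into $\pi_1H'$. Pushing $\Delta$ around a filling loop in $Y$ gives a pseudo-Anosov map $f$ of the four-holed sphere $Y\setminus\Delta$, by \cite{Kra}. Let $\lambda$ be its attracting lamination, and choose $f$ to preserve $\lambda$. The four crowns of $\lambda$ in $Y\setminus\Delta$ each have one spike, by area.

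As $f$ is isotopic to the identity on $Y$, it has a lift to the universal cover of $Y$ that moves points a bounded distance. So for a fixed long leaf segment $\sigma$, the segments $f^n(\sigma)$ have exponentially growing length, while their lifts to $\tilde H$ have endpoints at distance $O(n)$. Project these lifts to the tree dual to a cut system of $H$. Each image consists of a geodesic with $O(n)$ edges, with a closed excursion at each vertex, so the longest excursion takes a time that tends to infinity. By Fact \ref{allleaves}, the leaves of $\lambda$ are homoclinic.

Suppose that meridians $\gamma_n$ converge to $\lambda$ or to an extension $\lambda\cup d$. If $d$ is present, it leaves one of the crowns, follows an essential arc outside $Y\setminus\Delta$, and enters a crown again.

Assume first that $d$ is absent or that this arc lies in $\partial H'\setminus Y$. For large $n$, the curve $\gamma_n$ lies in the union of $Y\setminus\Delta$ and at most one band in $\partial H'$. It is not parallel to $\partial\Delta$, so it is a meridian of $H'$. The union of $Y$ and the band has Euler characteristic at least $-2$ and nonempty boundary, so one of its boundary curves is essential in $\partial H'$. This curve misses both $\gamma_n$ and $\partial Y$, contradicting our choice of $Y$.

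So the arc lies in the one-holed torus $\partial V\setminus\Delta$. Then $\lambda\cup d$ fills a five-holed sphere $P$, bounded by $\partial Y$ and two further curves $b_1,b_2$. The crowns of $\lambda\cup d$ at $b_1,b_2$ together make up the one-holed torus and the crown of $\lambda$ at $\partial\Delta$, so they have total area $3\pi$. For large $n$, the curve $\gamma_n$ is nonperipheral in $P$. Collapsing $V$ shows that it becomes trivial in $Y$ when $b_1,b_2$ are capped off. Hence it bounds a pair of pants with $b_1$ and $b_2$, of area $2\pi$. But this pair of pants contains all of the two crowns outside a neighborhood of $\lambda\cup d$ that shrinks as $n\to\infty$. This is a contradiction for large $n$.
\end{proof}

\end{document}
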